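# Point-Particle Radiation at High Harmonics from Cascade-Modulated Free-Electron Quantum Wavepackets

Claude

*Autonomous unpublished manuscript*

**Abstract**

An electron wavepacket modulated once by a laser radiates at the $l$-th harmonic with an amplitude that falls at least as fast as $l^{-1/3}$. This article proves that the decay can be removed at nearly the least possible cost, using only the same laser frequency and free drift. For any pure or mixed input of finite energy spread, $\log_3\ln l+O(1)$ modulation stages bring all of the first $l$ bunching factors within a prescribed distance of unity. The total modulation strength is $O(l^{1+\eta})$ for any fixed $\eta>0$, and no cascade can do with less than a constant times $l$. No electrons are discarded. With a fixed number $K$ of stages, the amplitude $l^{-1/3}$ is replaced by $l^{-1/3^K}$. Stimulated and superradiant emission then approach their point-particle values, whatever the size and history of the wavepacket.

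## Introduction

A laser near field modulates the energy of a single electron wavefunction, and free drift turns this into density bunching [1]. Pan and Gover [2] showed semiclassically that such a wavepacket interacts with radiation at harmonics of the modulation frequency, even when it is much longer than the optical period. They also showed that $N$ phase-correlated wavepackets radiate in proportion to $N^2$. Both effects are weighted by a harmonic bunching factor, which cuts off at high order.

Later work established that the spontaneous emission rate of a *single* electron does not depend on its shape [3,4]. The stimulated and superradiant terms survive in QED, with the same bunching factor $b_l$ [5,6]. Their strength is therefore set by how large $b_l$ can be made.

For a long wavepacket and one modulator, $b_l$ is a damped Bessel function [5], so Landau's inequality [7] gives $|b_l|\le0.675\,l^{-1/3}$. Classical echo-enabled harmonic generation uses two modulators and gives about $0.39\,l^{-1/3}$ [8]. Its recent quantum version was optimized numerically for selected harmonics such as the 60th [9]. Yalunin, Feist and Ropers [10] found numerically that three modulators reach $|b_1|\approx0.998$ and also enhance higher harmonics. Energy filtering gives $|b_1|\approx0.95$ at the price of losing electrons [6].

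Cascades of increasing modulation depth, and their classical ray description, are an old idea in beam physics [11,12]. For a quantum rotor, the "accumulative squeezing" of Averbukh, Arvieu and Leibscher [13] reduces the phase variance as $K^{-1/2}$ after $K$ equal kicks. At that rate, full bunching at harmonic $l$ takes of order $l^4$ kicks. Control theory shows that sinusoidal fields on a circle can approximate arbitrary states [14,15]. I am not aware of an earlier result that determines how the cost of full bunching grows with $l$.

The main result here, Theorem 2 with its converse Theorem 3, determines the exponent of that growth for the laser strength, and attains it with a doubly logarithmic number of stages. "Modeling and Methods" defines the model and bounds its departure from ray optics. Part I of "Results and Discussion" treats the bunching of one electron, and Part II the radiation of a beam. The longer proofs are in the appendices.

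## Modeling and Methods

**Cascade of modulators and drifts**

I use the model of [2,9,10], with thin modulators at one frequency $\omega_b$ and quadratic dispersion. Let $\varphi=\omega_b(z/v_0-t)$. Let $p=-i\partial_\varphi$ be the deviation of the momentum from its initial mean, in units of $\hbar\omega_b/v_0$. A modulator and a drift act as

$$V(a,\theta)=e^{ia\cos(\varphi-\theta)},\qquad D(\tau)=e^{-i\tau p^2/2}.\tag{1}$$

Here $a\ge0$ is the quantity $2|g|$ of [2], and $\tau=\hbar\omega_b^2t_D/(m^*v_0^2)\ge0$ for a drift time $t_D$ and longitudinal mass $m^*$. Exactly,

$$V^\dagger pV=p-a\sin(\varphi-\theta),\qquad D^\dagger\varphi D=\varphi+\tau p.\tag{2}$$

A *stage* is a modulator followed by a drift. A *cascade* is a sequence of $K$ stages, with total strength $G=\sum_ja_j$. The bunching factors of its output are

$$b_m=\langle e^{-im\varphi}\rangle.\tag{3}$$

The input is arbitrary except that its rms spread $\sigma=\|p\psi\|$ is finite. Mixed states, including those describing random arrival times, are represented by a purification $\psi$.

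Boosts $e^{ic\varphi}$ and translations $e^{-ixp}$ may be inserted anywhere in a cascade. A boost commutes with $V$, and passes through $D$ at the cost of a translation. A translation commutes with $D$, and passes through $V$ by shifting $\theta$. All of them can therefore be moved to the end, where they affect $b_m$ only through the time origin. Statements about $\mathrm{Re}\,b_m$ refer to one suitable origin, common to all $m$.

**Radiation into a mode**

Consider $N$ independent electrons in the same state, coupled with constant $\beta$ to a mode of frequency $m\omega_b$ in a coherent state $|\alpha\rangle$. I use the following result of no-recoil QED [6]. The mode is left in a mixture of coherent states $|\alpha+\beta J\rangle$, where $J=\sum_{j=1}^Ne^{-im\varphi_j}$ and the $\varphi_j$ are distributed according to the electron density. Its mean photon number therefore changes by

$$\Delta n=2N\,\mathrm{Re}(\alpha^*\beta b_m)+|\beta|^2\left[N+N(N-1)|b_m|^2\right].\tag{4}$$

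Point particles arriving exactly in phase have $|b_m|=1$.

**Rays and their quantum error**

A *lens* is a finite list of pairs $(u_j,t_j)$, with $u_j(y)=\kappa_j\sin y+\mu_j\cos y+\nu_j$ and $t_j\ge0$. Operated at *scale* $\Lambda>0$, its $j$-th stage adds $\Lambda u_j(\varphi)$ to $p$ and then drifts for $\tau=t_j/\Lambda$. The constant $\nu_j$ is a boost, so this stage has strength $\Lambda(\kappa_j^2+\mu_j^2)^{1/2}$. The rays of the lens are

$$y_0=y,\quad v_0=0,\qquad v_j=v_{j-1}+u_j(y_{j-1}),\quad y_j=y_{j-1}+t_jv_j.\tag{5}$$

Call their final values $F(y)$ and $Q(y)$. Both $F(y)-y$ and $Q(y)$ are smooth and $2\pi$-periodic. Distance from the bunch center is measured by $r(y)=|\sin(y/2)|$, and $r$ alone means $r(\varphi)$.

**Lemma 1** (Appendix A). *Let $U$ be the unitary of a lens at scale $\Lambda$, and let $\|\chi\|\le1$. With $C$ depending only on the lens,*

$$\|rU\chi\|\le\|r(F(\varphi))\chi\|+\frac{C(\|p\chi\|+1)}{\Lambda},\qquad\|pU\chi\|\le\Lambda\|Q(\varphi)\chi\|+C(\|p\chi\|+1).\tag{6}$$

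*For a single stage with $t_1=1$, so that $F=y+u$,*

$$\|(U^\dagger e^{im\varphi}U-e^{imF(\varphi)})\chi\|\le\frac{|m|\,\|p\chi\|+\frac12m^2\max|F'|}{\Lambda},\qquad\|pU\chi\|\le\|p\chi\|+\Lambda\|u(\varphi)\chi\|.\tag{7}$$

The *basic stage* has $u=-\sin y$ and $t_1=1$. Its ray map $f(y)=y-\sin y$ satisfies

$$r(f(y))\le r(y)^3.\tag{8}$$

By symmetry it suffices to check this for $0\le y\le\pi$. Put $x=r(y)$. The function $\arcsin(x^3)-f(y)/2$ vanishes at both ends. Its $y$-derivative, $x^2[\frac32(1+x^2+x^4)^{-1/2}-1]$, changes sign once, from positive to negative. The function is therefore nonnegative, which gives (8).

## Results and Discussion

### I. Bunching of a single electron wavepacket

#### A. Number of stages

Call a cascade *separated* if its $j$-th stage has strength $\kappa_j\Lambda_j$, phase $\theta_j$ and drift $1/\Lambda_j$. Here $\Lambda_j=(1+\sigma)s^j$, and $s$ is taken large with $\kappa_j$ and $\theta_j$ fixed. Call an input *uniform* if $\varphi$ is uniformly distributed modulo $2\pi$, as it is for a very long wavepacket or a random arrival time. Put $d=3^K$.

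**Theorem 1.** *In (a) and (b), take $K$ separated stages with all $\kappa_j=1$ and a common phase $\theta$.*

*(a) For every input and every $l\ge1$, some $\theta$ and some finite $s$ give*

$$1-\mathrm{Re}\,b_m\le2\left(1+\sqrt{\ln l}\right)3^{-K/2}\qquad(1\le m\le l).\tag{9}$$

*(b) For a uniform input, as $l\to\infty$ at fixed $K$,*

$$\lim_{s\to\infty}|b_l|\sim c_K\,l^{-1/d},\qquad c_K=\frac1\pi\,\Gamma\!\left(1+\frac1d\right)\cos\frac{\pi}{2d}\;6^{(d-1)/2d}.\tag{10}$$

*(c) For a uniform input and arbitrary $\kappa_j,\theta_j$, with an absolute constant $C$,*

$$\lim_{s\to\infty}\frac1l\sum_{m=1}^l|b_m|^2\le C\,l^{-2/d}.\tag{11}$$

*Proof.* Let $F_j(y)=y-\kappa_j\sin(y-\theta_j)$. By (2), $\|p\psi\|+1=O(\Lambda_j/s)$ before stage $j$. For a smooth periodic $h$, sum (7) over the Fourier series of $h$. This shows that $\langle h(\varphi)\rangle$ after stage $j$ differs by $O(1/s)$ from $\langle h(F_j(\varphi))\rangle$ before it. Working back through the stages,

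$$\lim_{s\to\infty}b_m=\langle e^{-imF(\varphi)}\rangle_{\rm in},\qquad F=F_K\circ\dots\circ F_1.\tag{12}$$

For (a) and (b), measure phases from $\theta$, so that $F$ is the $K$-th iterate of $f$. By (8), for all $m\le l$,

$$1-\cos mF(y)\le H(y):=2\min\{1,\;l^2r(y)^{2d}\}.$$

For any input, the average of $\langle H(\varphi-\theta)\rangle$ over $\theta$ is $\pi^{-1}\int_0^\pi H\,dy$, so some $\theta$ does at least this well. Use $r(\pi-x)=\cos(x/2)\le e^{-x^2/8}$ and split the integral at $x^2=8\ln l/d$. This gives

$$\frac1\pi\int_0^\pi H\,dy\le\frac2\pi\,\frac{\sqrt{8\ln l}+\sqrt\pi}{\sqrt d}.$$

The bound is strictly below (9), so a finite $s$ suffices.

For (b), the only stationary point of $F$ on the circle is $y=0$, where $F=6^{-(d-1)/2}y^d(1+O(y^2))$. Stationary phase applied to (12) gives (10), using

$$\int_{-\infty}^{\infty}e^{-i\lambda y^d}dy=2\,\Gamma(1+1/d)\cos(\pi/2d)\,\lambda^{-1/d}.$$

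Part (c) is proved in Appendix D. ∎

Two stages thus give $0.658\,l^{-1/9}$, and three give $0.738\,l^{-1/27}$. With the same elements as the echo scheme, the superradiant intensity gains a factor of order $l^{4/9}$, although at greater laser strength. By (11), bunching all of the first $l$ harmonics in this limit requires $K\ge\log_3\ln l-O(1)$, which matches (9).

#### B. Laser strength

Theorem 1 does not control the strength, since $s$ may be very large. The main theorem removes this defect and keeps the leading number of stages.

**Theorem 2.** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. For every input state, every $l\ge3$ and every $0<\varepsilon\le\frac12$, some cascade gives*

$$\mathrm{Re}\,b_m\ge1-\varepsilon\qquad(1\le m\le l),\tag{13}$$

*using*

$$K\le\log_3\ln l+5\ln\frac1\varepsilon+C_\eta,\qquad G\le C_\eta\,\varepsilon^{-21}(1+\sigma)\,l^{1+\eta}.\tag{14}$$

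The cascade has three sections. The first gathers the electron from the whole optical cycle. The second cubes the bunch width at each stage. The third is an aberration-corrected lens, without which the same construction gives the exponent $4/3$ in place of 1.

Say that a lens has *order $M$* if $F(y)-F(0)=O(y^M)$ as $y\to0$. The basic stage has order 3.

**Lemma 2** (Appendix B). *Lenses of every order $M$ exist.*

Say that a vector $\chi$ with $\|\chi\|\le1$ has *type $(w,A)$*, where $0<w\le1$ and $A\ge2$, if

$$\|r\chi\|\le w,\qquad\|p\chi\|\le A/w.$$

Thus $w$ bounds the bunch width and $A$ its phase-space area. The input has type $(1,2+\sigma)$.

**Lemma 3** (capture; Appendix C). *A vector of type $(w,A)$ can be taken to type $(0.9w,60A)$ by one stage of strength at most $32A/w^2$.*

**Lemma 4** (focusing; Appendix C). *Each lens of order $M$ has a constant $L\ge1$ with the following property. Suppose that $0<\delta\le1$ and*

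$$Lw(w/\delta)^{M-1}\le w'\le w.\tag{15}$$

*At a suitable scale, the lens takes any vector of type $(w,A)$ to within norm distance $\delta$ of a vector of type $(w',LA)$. Its total strength is at most $LA/(ww')$. For the basic stage one may take $L=10$.*

*Proof of Theorem 2.* Fix a lens of order $M\ge3$ with $1/M<\eta$, and let $L$ be its constant. Set

$$\delta=\sqrt{\varepsilon/18},\qquad\delta_k=2^{-k}\delta,\qquad w_k=\tfrac15\delta_ke^{-3^k},$$

$$c=\min\{1/L,\;e^{-3}/10\},\qquad W=c\,\delta\,l^{-1/M}\le w_1.$$

*First section.* Apply Lemma 3 $n$ times, where $n$ is the least integer with $0.9^n\le w_1$. Then $n\le5\ln(1/\varepsilon)+C$. Since $\ln60/\ln(10/9)<39$, the result has type $(w_1,A_1)$ with $A_1\le C(1+\sigma)\delta^{-39}$. The strengths increase geometrically and sum to at most $CA_1\delta^{-2}$.

*Second section.* Apply basic stages until the width parameter equals $W$. At step $k$, use Lemma 4 with error $\delta_k$ and target $w'=\max\{w_{k+1},W\}$. Condition (15) holds because $10w_k^3/\delta_k^2=0.8\,w_{k+1}$.

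The process has stopped once $3^{k+1}\ge\ln(l/c)$, so it takes at most $\log_3\ln l+C_M$ steps. Since $\log_310<2.1$, the resulting area parameter is $A_2\le C_M(\ln l)^{2.1}A_1$. The strengths sum to at most $CA_2/W^2$.

*Third section.* Apply the lens of order $M$ with error $\delta$ and target $w'=c\delta/l$. Condition (15) holds because $LW(W/\delta)^{M-1}=Lc^M\delta/l\le w'$. This uses a number of stages depending only on $M$, and a strength at most

$$\frac{LA_2}{Ww'}=C_MA_2\,\delta^{-2}\,l^{1+1/M}.$$

Adding the three sections gives $G\le C_M(1+\sigma)\delta^{-41}(\ln l)^{2.1}l^{1+1/M}$, and hence (14).

The errors in Lemma 4 are only a device of the proof; the actual evolution is unitary and preserves their norms. The output is therefore $\chi+\xi$, with $\|r\chi\|\le\delta/l$ and $\|\xi\|\le\delta+\sum_k\delta_k\le2\delta$. Since $|\sin(m\varphi/2)|\le\min\{1,mr\}$, for $m\le l$ we get

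$$1-\mathrm{Re}\,b_m=2\|\sin(m\varphi/2)(\chi+\xi)\|^2\le2(3\delta)^2=\varepsilon.\qquad∎$$

Apart from $\sigma$, the input enters the design only through one choice of sign at each capture stage.

#### C. Limits for every cascade

**Theorem 3.** *(a) Every cascade, acting on any input, satisfies*

$$G\ge\frac{l\,|b_l|}{2\sqrt{1-|b_l|^2}}-\sigma.\tag{16}$$

*(b) There are inputs with arbitrarily large $\sigma$ for which (13), with $\varepsilon\le\frac12$ and $l\ge48$, requires $G\ge(1+\sigma)\,l/120$.*

*Proof.* Let $\bar p$ and $\Delta$ be the mean and rms spread of the output momentum. By (2), $\Delta\le\sigma+G$. Part (a) is then a number–phase uncertainty relation of the standard kind [16]. With $X=e^{-il\varphi}-b_l$, one has $l\,b_l=\langle[X,p-\bar p]\rangle$. Each of the two terms in the commutator has modulus at most $\Delta\sqrt{1-|b_l|^2}$, which gives (16). Part (b) is proved in Appendix D. ∎

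At fixed $\varepsilon$, Theorem 2 is therefore optimal up to the factor $l^\eta$, in its dependence on both the harmonic order and the energy spread. For each fixed input, the least strength achieving (13) satisfies

$$\lim_{l\to\infty}\frac{\ln G_{\min}}{\ln l}=1.\tag{17}$$

### II. Radiation of multi-electron wavepacket beams

#### D. Superradiance and stimulated superradiance

Send $N$ independent electrons through the cascade of Theorem 2. They may arrive sparsely and at random, since the arrival statistics are part of the input state. For every harmonic $m\le l$, Eq. (4) shows that the phase-dependent stimulated exchange has at least $1-\varepsilon$ times its point-particle amplitude. Without an input wave,

$$\Delta n\ge(1-\varepsilon)^2N^2|\beta|^2.\tag{18}$$

A single modulator gives at most $0.456\,m^{-2/3}$ of the point-particle $N^2$ term for long wavepackets.

The photon state is also controlled. Jensen's inequality bounds its fidelity with the coherent state $|\alpha+N\beta b_m\rangle$:

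$$\left\langle e^{-|\beta|^2|J-Nb_m|^2}\right\rangle\ge e^{-N|\beta|^2(1-|b_m|^2)}\ge e^{-2\varepsilon N|\beta|^2}.\tag{19}$$

For $\varepsilon N|\beta|^2\ll1$, each harmonic mode is thus left close to a pure coherent state.

#### E. Range of validity

The theorems hold within model (1), which neglects third-order dispersion, modulator thickness and Coulomb forces. Equation (4) also requires a radiator short enough for the bunch to keep its shape. These assumptions limit the usable $l$ at any given beam energy. The constants in (14) come from worst-case estimates, so they establish a scaling law and are not a beamline design.

## Conclusions and Outlook

Must the harmonic radiation of a laser-modulated wavepacket fade at high order? Within the standard model it need not. Table 1 summarizes the results.

A. A doubly logarithmic number of single-frequency stages restores point-particle emission at all of the first $l$ harmonics, for any input of finite energy spread.

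B. The least laser strength that does so is $l^{1+o(1)}$.

C. Among separated cascades, each added stage divides the decay exponent by three, and the mean harmonic intensity cannot decay more slowly.

Two questions remain open. The lower bound on the number of stages is proved only for separated cascades, and Talbot interference [10] might evade it. The power $\varepsilon^{-21}$ in (14) is far from the lower bound $\varepsilon^{-1/2}$ implied by (16).

| Scheme | Stages | Bunching at harmonic $l$ |
|---|---|---|
| One modulator [2,5,7] | 1 | $\le0.675\,l^{-1/3}$ |
| Classical echo [8] | 2 | $\approx0.39\,l^{-1/3}$ |
| Accumulative squeezing [13] | of order $l^4$ | near 1 |
| Theorem 1(b) | $K$ | $\sim c_K\,l^{-1/3^K}$ |
| Theorem 2, with $G=O(l^{1+\eta})$ | $\log_3\ln l+O(1)$ | $\ge1-\varepsilon$ |

*Table 1: Harmonic scaling of single-frequency bunching schemes.*

## Appendix A

**Proof of Lemma 1**

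It suffices to work with Schwartz functions and extend by continuity. Let $\varphi_j$ and $p_j$ be the Heisenberg operators after stage $j$. By (2), $\varphi_j$ and $p_j/\Lambda$ obey recursion (5), starting from $\varphi$ and $p/\Lambda$. Define the errors $e_j=\varphi_j-y_j(\varphi)$ and $\tilde e_j=p_j/\Lambda-v_j(\varphi)$. Then $e_0=0$, $\tilde e_0=p/\Lambda$, and

$$\tilde e_j=\tilde e_{j-1}+u_j(\varphi_{j-1})-u_j(y_{j-1}(\varphi)),\qquad e_j=e_{j-1}+t_j\tilde e_j.$$

Call an operator $E$ *small* if $\|E\chi\|\le C(\|p\chi\|+\|\chi\|)/\Lambda$ for all $\chi$, with $C$ independent of $\Lambda$. Duhamel's formula gives

$$e^{im\varphi_j}-e^{imy_j(\varphi)}=im\int_0^1e^{i(1-x)m\varphi_j}\,e_j\,e^{ixmy_j(\varphi)}\,dx.\tag{A1}$$

Also,

$$\|p\,e^{ixmy_j(\varphi)}\chi\|\le\|p\chi\|+x|m|\max|y_j'|\,\|\chi\|.$$

Hence, if $e_j$ is small, so is the left side of (A1) for $m=\pm1$. Then $u_{j+1}(\varphi_j)-u_{j+1}(y_j(\varphi))$ is small too. By induction, all $e_j$ and $\tilde e_j$ are small. Since $r=\frac12|e^{i\varphi}-1|$, this proves (6).

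For one stage with $t_1=1$, one has $e_1=p/\Lambda$ exactly, and (A1) gives the first bound in (7). The second follows from $p_1=p+\Lambda u(\varphi)$. ∎

## Appendix B

**Proof of Lemma 2**

The first step adapts the saturation argument of Duca and Nersesyan [14] to rays. The second makes the cancellation of aberrations exact.

*An approximate linear kick.* Lenses act on the $(y,v)$ plane through kicks $Z_u(y,v)=(y,v+u(y))$ and drifts $D_t(y,v)=(y+tv,v)$. Let $\mathcal C$ be the closure of the set of lens maps under $C^M$ convergence on compact sets. It is closed under composition.

Suppose that $Z_{cu}\in\mathcal C$ for all real $c$. Then $\mathcal C$ contains $Z_{-u/\zeta}D_{\zeta^2}Z_{u/\zeta}$, which is the map

$$(y,v)\mapsto\left(y',\;v+\frac{u(y)-u(y')}{\zeta}\right),\qquad y'=y+\zeta u(y)+\zeta^2v.$$

This extends smoothly to $\zeta=0$, where it equals $Z_{-uu'}$. For $u=c\cos(ny+\theta)$,

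$$-uu'=\tfrac12nc^2\sin(2ny+2\theta),$$

which is an arbitrary sinusoid of frequency $2n$. By induction, $\mathcal C$ contains all kicks at frequencies $2^j$, and their sums.

The Vandermonde system

$$\sum_{j=0}^{M-1}c_j2^j(4^j)^k=-\delta_{k0},\qquad0\le k<M,$$

is solvable, and gives $\sum_jc_j\sin(2^jy)=-y+O(y^{2M+1})$. So there are actual lenses whose outgoing curve of rays has Taylor coefficients at $y=0$, up to order $M-1$, arbitrarily close to those of $(y,-y)$.

*Exact correction.* Follow such a lens by a drift of total length 1. Within it, insert $M$ correctors $\kappa_i\sin y+\mu_i\cos y$, at distinct distances $\lambda_i\in(0,1)$ from the end. The Taylor coefficients of $F$ of orders $1,\dots,M-1$ depend smoothly on the correctors and on the incoming Taylor coefficients. They vanish for the ideal curve $(y,-y)$ with the correctors off.

At that point, the first variation of $F$ with respect to the correctors is

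$$\sum_i\lambda_i\left[\kappa_i\sin(\lambda_iy)+\mu_i\cos(\lambda_iy)\right].$$

Its coefficient of $y^k$ is a nonzero multiple of $\sum_i\lambda_i^{k+1}\kappa_i$ for odd $k$, and of $\sum_i\lambda_i^{k+1}\mu_i$ for even $k$. These linear forms are independent, again by the Vandermonde determinant. By the implicit function theorem, the correctors can cancel orders $1,\dots,M-1$ exactly for every incoming curve close enough to the ideal one. The first step supplies such a curve. ∎

## Appendix C

**Proof of Lemma 3**

For a single stage with $\max|F'|\le3$, and $\|p\chi\|\le P$ with $P\ge2$, Eq. (7) gives

$$\|rU\chi\|\le\|r(F(\varphi))\chi\|+P/\Lambda.\tag{C1}$$

Consider the two stages $u_\pm=-\sin y\pm\frac\pi4(1-\cos y)$, with $t_1=1$. They satisfy $|u_\pm|\le2.55\,r(y)$ and $|F_\pm'|\le3$, and have strength less than $1.28\Lambda$.

With $x=r(y)^2$, their ray maps are $F_\pm=f\pm\pi x/2$. Therefore

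$$\frac{r(F_+)^2+r(F_-)^2}{2}=\sin^2\frac{\pi x}{4}+r(f)^2\cos\frac{\pi x}{2}\le\frac x2+\frac\pi2x^3(1-x)\le\left(\frac12+\frac{2\pi}{27}\right)x.$$

Here I used the convexity of $\sin^2(\pi x/4)$ on $[0,1]$, Eq. (8), $\cos(\pi x/2)\le\frac\pi2(1-x)$ and $x^2(1-x)\le4/27$.

The last constant is below $0.86^2$, so at least one sign gives $\|r(F_\pm(\varphi))\chi\|\le0.86w$. Take that sign and $\Lambda=25A/w^2$. Then (C1) gives $\|rU\chi\|\le0.9w$, and (7) gives

$$\|pU\chi\|\le65A/w\le60A/(0.9w).\qquad∎$$

**Proof of Lemma 4**

A final translation and boost make $F(0)=Q(0)=0$. By periodicity and compactness, $r(F(y))\le Cr(y)^M$ and $|Q(y)|\le Cr(y)$ for all $y$.

Put $\tilde\chi=h\chi$ with $h=\max\{0,1-\delta r/w\}$. Then $1-h\le\delta r/w$ and $|h'|\le\delta/(2w)$, and $r\le w/\delta$ on the support of $h$. Consequently

$$\|\chi-\tilde\chi\|\le\delta,\qquad\|p\tilde\chi\|\le2A/w,\qquad\|r^M\tilde\chi\|\le w(w/\delta)^{M-1}.$$

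Equation (6) now gives

$$\|rU\tilde\chi\|\le Cw(w/\delta)^{M-1}+\frac{3CA}{w\Lambda},\qquad\|pU\tilde\chi\|\le C\Lambda w+\frac{3CA}{w}.$$

Choose $\Lambda=6CA/(ww')$. If $L\ge2C$, condition (15) makes the first bound at most $w'$. The second is at most $(6C^2+3C)A/w'$. The total strength is a fixed multiple of $\Lambda$, so a sufficiently large $L$ has all the stated properties.

For the basic stage, use (C1), (7), (8) and $|\sin y|\le2r(y)$, with $\Lambda=4A/(ww')$. These give

$$\|rU\tilde\chi\|\le\frac{w^3}{\delta^2}+\frac{w'}2\le w',\qquad\|pU\tilde\chi\|\le\frac{2A}w+\frac{8A}{w'}\le\frac{10A}{w'}.\qquad∎$$

## Appendix D

Both remaining proofs use the Fejér kernel

$$T_l(y)=\left|\frac1{l+1}\sum_{k=0}^le^{iky}\right|^2=\sum_{|m|\le l}\frac{l+1-|m|}{(l+1)^2}\,e^{imy}.$$

It satisfies $0\le T_l\le1$, and its Fourier coefficients are nonnegative and sum to 1.

**Proof of Theorem 1(c)**

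Let $E$ be a subset of the circle, and $F_j(y)=y-\kappa\sin y$ with $\kappa\ge0$. The phase $\theta_j$ plays no role.

For $\rho>0$, the set where $|F_j'|\le\rho(1+\kappa)$ has measure at most $2\pi\sqrt{3\rho}$. This is trivial for $\rho\ge\frac13$. For $\rho<\frac13$, the set is empty if $\kappa\le\frac12$. Otherwise it confines $\cos y$ to an interval of length $6\rho$, which gives the bound.

On $[-\pi,\pi]$, the map $F_j$ has at most three monotone branches, each covering at most $\kappa+2$ periods. The rest of $F_j^{-1}(E)$ therefore has measure at most

$$\frac{3(\kappa+2)|E|}{\rho(1+\kappa)}\le\frac{6|E|}{\rho}.$$

Taking $\rho=|E|^{2/3}$ gives $|F_j^{-1}(E)|\le17|E|^{1/3}$. Iterating, $|F^{-1}(E)|\le17^{3/2}|E|^{1/d}$.

Let $\mu$ be the limiting output distribution in (12). Divide the circle into $l$ equal arcs, and order their masses as $\mu_1\ge\mu_2\ge\dots$. The last bound, applied to the $k$ heaviest arcs, gives $k\mu_k\le C(k/l)^{1/d}$. Since $d\ge3$, it follows that $\sum_k\mu_k^2\le Cl^{-2/d}$.

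For $y$ and $y'$ in arcs $j$ apart, $T_{2l}(y-y')\le C/(1+j^2)$. By the Cauchy–Schwarz inequality,

$$\frac1{5l}\sum_{m=1}^l|b_m|^2\le\iint T_{2l}(y-y')\,d\mu(y)\,d\mu(y')\le C\sum_k\mu_k^2.$$

This proves (11). ∎

**Proof of Theorem 3(b)**

Let $\chi_0$ have momentum support in $[0,1)$. Take the equal mixture of the $n$ states $e^{ij\varphi}\chi_0$, $0\le j<n$. Its spread satisfies $\sigma\le n/2$ and grows without bound with $n$.

Every cascade conserves the fractional part of $p$. In each sector of fixed fractional part, the normalized state is $1/n$ times a projector of rank $n$, and it remains so.

Let $\Pi$ project onto $|p-\bar p|\le4\Delta$. In each sector, $\Pi$ has rank at most $8\Delta+1$, and the diagonal elements of $T_l(\varphi)$ equal $1/(l+1)$. Hence

$$\langle\Pi T_l\Pi\rangle\le\frac{8\Delta+1}{n(l+1)}.$$

On the other hand, (13) gives $\langle T_l\rangle\ge\frac12$, and Chebyshev's inequality gives $\|(1-\Pi)\psi\|\le\frac14$. Thus

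$$\langle\Pi T_l\Pi\rangle\ge\left(2^{-1/2}-\tfrac14\right)^2>\tfrac15.$$

With $\Delta\le G+n/2$, these bounds give $G\ge n(l-24)/40$. For $l\ge48$, this is at least $nl/80\ge(1+\sigma)\,l/120$. ∎
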